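\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\kl}{\operatorname{kl}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\begin{frontmatter}

\title{Scaling law and large deviations of the Randi\'c index in Erd\H{o}s--R\'enyi models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Randi\'c index $R(G)$ of the random graph $G(n,p)$, together with its deficit $D=n-2R(G)$. First, we show that the scaling of $R(G)/(n/2)$ with the mean degree holds uniformly in $p$, with bias and variance $O(1/n)$. Then we determine the tails of the index. We (i) obtain two-sided bounds, valid for all $n$ and $p$, which give $\log\PP(D\ge t)\sim(nt-t^2/2)\log(1-p)$ whenever $t\le n$ and $tp\to\infty$, and (ii) find an explicit rate function for both tails of $D$ on the scale of its mean, whenever $np\to\infty$ and $p$ stays away from $1$. For $p\to0$ this rate function has a transition at twice the mean deficit. Beyond that point the excess is carried by vertices that have lost almost all their edges.
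\end{abstract}

\end{frontmatter}

\section{Introduction}

A topological index describes the structure of a graph by one number, which can then be compared with measured properties of a molecule or a network. Among those based on the vertex degrees $d_v$, the best known is the \emph{Randi\'c index} \cite{R},
\[
R(G)=\sum_{uv\in E(G)}\frac1{\sqrt{d_ud_v}}.
\]
For a graph with $n$ vertices, $n_0$ of them isolated, we write $\overline R=2R(G)/n$ and define the \emph{deficit}
\begin{equation}\label{eq:D}
D=n-2R(G)=n_0+\sum_{uv\in E(G)}\Big(\frac1{\sqrt{d_u}}-\frac1{\sqrt{d_v}}\Big)^2 .
\end{equation}
The second equality is well known \cite{CGHP}, and it is the reason why $D$ is used to measure the heterogeneity of networks \cite{E}. To judge whether an observed deficit is significant, one needs its tail probabilities in a reference model. The basic one is the Erd\H{o}s--R\'enyi graph $G(n,p)$, whose edges are present independently with probability $p=1-q\in(0,1)$.

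Mart\'inez-Mart\'inez, M\'endez-Berm\'udez, Rodr\'iguez and Sigarreta \cite{MMRS} found by simulation that the average of $\overline R$ is a function of $np$. For fixed $p\ge1/2$ they also proved inequalities that hold with probability tending to one, such as $R(G)\ge\sqrt{pq}\,n+O(\sqrt{n\log n})$. Eslava, Sigarreta and Siri-J\'egousse \cite{ESS} later identified the scaling function, through a law of large numbers for fixed $np$. Yuan obtained the first-order behavior \cite{Y1} and a central limit theorem \cite{Y2} under growth conditions on $np$. Further simulations of the distribution appear in \cite{MAM}.

These works concern typical values and give no rate for rare ones. General large deviation principles are available for fixed $p$ on the exponential scale $n^2$ \cite{CV} and for fixed $np$ \cite{BC}, with rates expressed as variational problems. We are not aware of an earlier evaluation of the tails of the Randi\'c index.

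Here we evaluate them. When $np\to\infty$ the mean deficit is asymptotic to $q/(4p)$. For deviations of a larger order we prove that
\begin{equation}\label{eq:main1}
\log\PP(D\ge t)\sim\Big(nt-\frac{t^2}2\Big)\log(1-p)\qquad\text{if } t\le n,\ tp\to\infty,
\end{equation}
with no other condition on $p$. For deviations of the order of the mean, with $np\to\infty$ and $p\to p_0<1$, we prove that
\begin{equation}\label{eq:main2}
\frac1n\log\PP(pD\ge s)\to-J_{p_0}(s)\qquad\text{if } s>\frac{1-p_0}4,
\end{equation}
and the corresponding statement below the mean. The function $J_{p_0}$ is given in \eqref{eq:J}. In particular,
\begin{equation}\label{eq:J0}
J_0(s)=\begin{cases}\frac12\,(4s-1-\log4s),&0<s\le\frac12,\\[2pt] s-\frac12\log2,&s\ge\frac12.\end{cases}
\end{equation}
The change at $s=1/2$ is a condensation transition. Other kinds of degree condensation, at bounded mean degree, have been described in the physics literature \cite{AC,MP}.

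The paper has three parts. Section~\ref{sec:scal} makes the scaling law uniform in $p$. Section~\ref{sec:ineq} proves an entropy inequality for $R(G)$ and deduces \eqref{eq:main1}. Section~\ref{sec:ld} proves \eqref{eq:main2} and describes the transition.

\section{Scaling law for the Randi\'c index on Erd\H{o}s--R\'enyi graphs}\label{sec:scal}

Let $Y_\mu$ be a Poisson variable with mean $\mu$, and set
\[
F(\mu)=\frac1\mu\big(\EE\sqrt{Y_\mu}\,\big)^2 .
\]
This is the limit found in \cite{ESS} for fixed mean degree. The next result shows that it describes all pairs $(n,p)$ at once.

\begin{theorem}\label{t:scal}
Let $n\ge2$, $p\in(0,1)$ and $\mu=(n-1)p$. Then
\[
0\le\EE\overline R-F(\mu)\le\frac5{n-1},\qquad\Var\overline R\le\frac2n .
\]
If $np\to\infty$, then $\EE D\sim q/(4p)$.
\end{theorem}

\begin{proof}
Let $X\sim\mathrm{Bin}(n-1,p)$ and $X'\sim\mathrm{Bin}(n-2,p)$. Given that $uv$ is an edge, $d_u-1$ and $d_v-1$ are independent copies of $X'$. Since $\EE\sqrt X=\mu\,\EE(1+X')^{-1/2}$, we get
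\begin{equation}\label{eq:mean}
\EE\overline R=\frac{(\EE\sqrt X)^2}\mu=1-\frac{\Var\sqrt X}\mu .
\end{equation}

We replace the $n-1$ Bernoulli summands of $X$, one at a time, by Poisson variables with mean $p$. The second differences of the square root satisfy $0\le2\sqrt{k+1}-\sqrt k-\sqrt{k+2}\le(k+1)^{-3/2}$. Hence, for integers $j,k\ge0$,
\[
0\le\sqrt k+j(\sqrt{k+1}-\sqrt k)-\sqrt{k+j}\le\binom j2(k+1)^{-3/2}.
\]
Each replacement therefore lowers the expected square root by an amount between $0$ and $\frac12p^2\,\EE(Z+1)^{-3/2}$, where $Z$ is the sum of the other $n-2$ terms. The variable $Z$ stochastically dominates $\mathrm{Bin}(n-2,p/2)$, so
\[
\EE(Z+1)^{-2}\le2\,\EE\frac1{(Z+1)(Z+2)}\le\frac8{\mu^2},\qquad\EE(Z+1)^{-3/2}\le5\mu^{-3/2}.
\]
Thus $0\le\EE\sqrt X-\EE\sqrt{Y_\mu}\le\frac52p\mu^{-1/2}$. Both expectations are at most $\sqrt\mu$, and \eqref{eq:mean} gives the first claim.

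Now add an edge $uv$ to a graph in which $u$ and $v$ have degrees $i$ and $j$. The new edge contributes $(i+1)^{-1/2}(j+1)^{-1/2}$. The old edges at $u$ lose at most $\sqrt i-i/\sqrt{i+1}\le\frac12(i+1)^{-1/2}$ in total, and similarly at $v$. So $R$ changes by at most $\frac12[(i+1)^{-1/2}+(j+1)^{-1/2}]$ in absolute value. The Efron--Stein inequality gives
\[
\Var R\le\binom n2pq\,\EE\frac1{1+X'}\le\frac n2,
\]
which is the second claim.

Finally, write
\[
\sqrt X=\sqrt\mu+\frac{X-\mu}{2\sqrt\mu}-\frac{(\sqrt X-\sqrt\mu)^2}{2\sqrt\mu}.
\]
The middle term has variance $q/4$. The last fraction is at most $(X-\mu)^2/(2\mu^{3/2})$, and $\EE(X-\mu)^4\le4\mu^2q$ for $\mu\ge1$, so its $L^2$ norm is at most $\sqrt{q/\mu}$. Hence $\Var\sqrt X\sim q/4$ as $\mu\to\infty$, and \eqref{eq:mean} gives the last claim.
\end{proof}

\section{Tail inequalities for the Randi\'c index on Erd\H{o}s--R\'enyi models}\label{sec:ineq}

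We write $d=(d_1,\dots,d_n)$ for the degree sequence, $m$ for the number of edges, $A$ for the adjacency matrix, and $\bar z$ for the average of the coordinates of a vector $z$. Let $\ell(x)=x\log x-x+1$, with $0\log0=0$. For $\lambda>0$ and $z\in[0,\infty)^n$ define
\[
\Phi_\lambda(z)=\sum_vz_v\log\frac{z_v}{\bar z}+\frac{n\lambda}2\,\ell\Big(\frac{\bar z}\lambda\Big).
\]
This function is convex, because $(x,y)\mapsto x\log(x/y)$ is convex. It also satisfies $\Phi_{c\lambda}(cz)=c\,\Phi_\lambda(z)$ for $c>0$.

Our first result holds for every graph.

\begin{theorem}\label{t:ent}
Let $G$ be a graph with $n$ vertices, and let $\lambda>0$. Then
\[
\Phi_\lambda(d)\ge\frac{n\lambda}2\big(1-\overline R^{\,2}\big).
\]
Equality holds if and only if $d_ud_v$ is the same for all edges $uv$ and $\bar d=\lambda\overline R^{\,2}$.
\end{theorem}

\begin{proof}
If $m=0$, both sides equal $n\lambda/2$. Otherwise, let $\kappa=\frac1{2m}\sum_vd_v\log(d_v/\bar d)$. We use the standard bound of $R(G)$ by the geometric mean of its terms:
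\[
R(G)\ge m\exp\Big(-\frac1{2m}\sum_vd_v\log d_v\Big)=\frac n2\,e^{-\kappa}.
\]
This is an equality exactly when $d_ud_v$ is constant on the edges. With $x=\bar d/\lambda$,
\[
\frac2{n\lambda}\Phi_\lambda(d)=2\kappa x+\ell(x)=1-e^{-2\kappa}+e^{-2\kappa}\ell(xe^{2\kappa})\ge1-e^{-2\kappa}\ge1-\overline R^{\,2}.
\]
The first inequality is an equality exactly when $x=e^{-2\kappa}$.
\end{proof}

We need the following bound of Agrawal \cite[Theorem 1.3]{A}.

\begin{lemma}\label{l:agr}
Let $(X_1,\dots,X_k)$ be multinomial with $j$ trials and probabilities $(p_1,\dots,p_k)$. For $0\le\theta<1$,
\[
\EE\exp\Big(\theta\sum_iX_i\log\frac{X_i}{jp_i}\Big)\le(1-\theta)^{-(k-1)}.
\]
\end{lemma}

Taking $k=2$, $p_1=\Lambda/j$ and $j\to\infty$, Fatou's lemma gives
\begin{equation}\label{eq:poi}
\EE\exp\big(\theta\Lambda\,\ell(Y_\Lambda/\Lambda)\big)\le(1-\theta)^{-1}.
\end{equation}

\begin{theorem}\label{t:tail}
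Let $n\ge2$, $p\in(0,1)$ and $L=\log(1/q)$. In $G(n,p)$, for $0\le\theta<1$,
\begin{equation}\label{eq:mgf}
\EE\exp\Big(\theta\,\frac Lp\,\Phi_{np}(d)\Big)\le q^{-n/2}(1-\theta)^{-n}.
\end{equation}
Moreover, if $0\le t\le n$ and $a=(nt-t^2/2)L$, then
\begin{equation}\label{eq:tail}
q^{n}e^{-a}\le\PP(D\ge t)\le q^{-n/2}\big(e\max\{1,a/n\}\big)^ne^{-a}.
\end{equation}
\end{theorem}

\begin{proof}
Let $M$ be Poisson with mean $\Lambda=n^2L/2$. Form a multigraph with $M$ edges by choosing their $2M$ endpoints independently and uniformly among the $n$ vertices. Its degree sequence $\tilde d$, with loops counted twice, is multinomial given $M$, and
\[
\Phi_{nL}(\tilde d)=\sum_v\tilde d_v\log\frac{\tilde d_v}{2M/n}+\Lambda\,\ell(M/\Lambda).
\]
Lemma~\ref{l:agr} and \eqref{eq:poi} give $\EE\exp(\theta\Phi_{nL}(\tilde d))\le(1-\theta)^{-n}$.

The multiplicities $M_{uv}$, $u<v$, are independent Poisson variables with mean $L$. They are also independent of the event $\mathcal N$ that there are no loops, which has probability $q^{n/2}$. The simple graph $G$ formed by the pairs with $M_{uv}\ge1$ is therefore $G(n,p)$, and $\EE[M_{uv}\mid G]=(L/p)A_{uv}$. Hence $\EE[\tilde d\mid G,\mathcal N]=(L/p)d$. By Jensen's inequality,
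\[
\EE\exp\Big(\theta\,\Phi_{nL}\big(\tfrac Lp\,d\big)\Big)\le\EE\big[\exp(\theta\Phi_{nL}(\tilde d))\mid\mathcal N\big]\le q^{-n/2}(1-\theta)^{-n}.
\]
This is \eqref{eq:mgf}.

Theorem~\ref{t:ent} gives $(L/p)\Phi_{np}(d)\ge(nD-D^2/2)L$, and the right side increases with $D\in[0,n]$. The upper bound in \eqref{eq:tail} is trivial if $a\le n$. Otherwise it follows from Markov's inequality with $\theta=1-n/a$.

For the lower bound, let $j=\lceil t\rceil$. By \eqref{eq:D}, we have $D\ge t$ if the first $j$ vertices are isolated. This requires the absence of $nj-j(j+1)/2\le nt-t^2/2+n$ edges.
\end{proof}

Theorem~\ref{t:tail} has the following consequence.

\begin{corollary}\label{c:macro}
For arbitrary sequences $p\in(0,1)$ and $t\le n$ with $tp\to\infty$, relation \eqref{eq:main1} holds. In particular, if $np\to\infty$ and $r\in[0,1)$ is fixed, then
\[
\log\PP(\overline R\le r)\sim\frac{1-r^2}2\,n^2\log(1-p).
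\]
\end{corollary}

\begin{proof}
We have $a\ge ntL/2\ge ntp/2$. Thus $a/n\to\infty$ and $nL=o(a)$, so both bounds in \eqref{eq:tail} are $e^{-(1+o(1))a}$. For the second statement take $t=(1-r)n$.
\end{proof}

For $p=1/2$, the bounds \eqref{eq:tail} also show that the number of labelled graphs with $n$ vertices and $R(G)\le\rho$ is $2^{2\rho^2+O(n\log n)}$, uniformly for $0\le\rho\le n/2$.

\section{Large deviations on the scale of the mean deficit}\label{sec:ld}

We first define the rate function. Let
\[
I(x)=\tfrac12(x-1-\log x),\qquad\kl(r\|p)=r\log\frac rp+(1-r)\log\frac{1-r}{q}.
\]
For $0<p<1$ and $0\le y\le1$, let $h_p(y)=\kl\big(p(1-\sqrt y)^2\,\|\,p\big)$. Note that $h_p(0)=0$ and $h_p(1)=\log(1/q)$. For $s\ge0$ put
\[
H_p(s)=\lfloor s/p\rfloor\log(1/q)+h_p\big(s/p-\lfloor s/p\rfloor\big),\qquad H_0(s)=s.
\]
For $0\le p<1$ and $s>0$, define
\begin{equation}\label{eq:J}
J_p(s)=\min_{0<\beta\le s}\big\{I(4\beta/q)+H_p(s-\beta)\big\}.
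\end{equation}
The first term is the cost of changing the variance of the degrees. The second is the cost of isolating some vertices completely and one more in part.

\begin{lemma}\label{l:H}
The function $H_p(s)$ is continuous on $[0,1)\times[0,\infty)$ and strictly increasing in $s$. If $0<p<1$ and $r_1,\dots,r_k\in[0,1]$, then
\[
\sum_i\kl(r_i\|p)\ge H_p\Big(\sum_i(\sqrt{r_i}-\sqrt p)^2\Big).
\]
\end{lemma}

\begin{proof}
Let $\phi(z)=\kl(pz^2\|p)$ for $0\le z\le p^{-1/2}$. With $w=1/z$ and $g(w)=\log((w^2-p)/q)$, differentiation gives
\[
\frac{\phi'(z)}{2(z-1)}=p\,\frac{g(w)}{w-1}.
\]
The function $g$ is increasing and concave on $(\sqrt p,\infty)$, with $g(1)=0$ and $g'(1)=2/q$. So this ratio is positive, increases with $z$, and tends to $2p/q$ as $z\to1$. It follows that $h_p(y)=\phi(1-\sqrt y)$ is strictly increasing and concave, with slope at most $2p/q$. It also follows that $\phi(z)\ge(2p/q)(z-1)^2$ for $z\ge1$.

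Hence $H_p$ is strictly increasing and $H_p(s)\le2s/q$. We deduce that $\phi(z)\ge H_p(p(z-1)^2)$ for every $z$, with equality for $z\le1$. This is the case $k=1$.

For $y,y'\in[0,1]$, concavity shows that $h_p(y)+h_p(y')$ is at least $h_p(y+y')$ if $y+y'\le1$, and at least $h_p(1)+h_p(y+y'-1)$ otherwise. Thus $H_p$ is subadditive, and the inequality follows for all $k$. Continuity is clear for $p>0$. At $p=0$ it follows from $|H_p(s)-(s/p)\log(1/q)|\le\log(1/q)$.
\end{proof}

Since $I$ decreases on $(0,1]$ and $I(1)=0$, we have $J_p(s)=I(4s/q)$ for $s\le q/4$. For $s\ge q/4$ the minimum in \eqref{eq:J} may be restricted to $\beta\in[q/4,s]$. Thus $J_p$ is continuous and vanishes only at $q/4$. For $p=0$ the minimizer is $\beta=\min\{s,1/2\}$, which gives \eqref{eq:J0}.

For the rest of this section we assume that
\begin{equation}\label{eq:ass}
\lambda=np\to\infty,\qquad p\to p_0\in[0,1),
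\end{equation}
and we put $q_0=1-p_0$. For a graph with $n$ vertices, let
\[
x_v=\sqrt{d_v}-\sqrt{\bar d},\qquad Q=\sum_vx_v^2 .
\]
We call the graph \emph{$K$-admissible} if $Q\le Kn$ and $(\sqrt{\bar d}-\sqrt\lambda)^2\le K$. Such graphs have $\bar d\sim\lambda$. All error terms below are uniform over $K$-admissible graphs, for fixed $K$.

From $\ell(x)\ge(\sqrt x-1)^2$ we get $Q+n(\sqrt{\bar d}-\sqrt\lambda)^2\le2\Phi_\lambda(d)$. So \eqref{eq:mgf}, with $\theta=1/2$ and $L\ge p$, gives
\begin{equation}\label{eq:tight}
\PP(G\text{ is not $K$-admissible})\le q^{-n/2}\,2^ne^{-Kn/4}.
\end{equation}
We will also use a bound on lattice points. For $\zeta\in\mathbb R^j$ and $\rho,\tau>0$,
\begin{equation}\label{eq:lat}
\#\{k\in\ZZ^j:\|k-\zeta\|^2\le\rho\}\le e^{\tau\rho}\sum_{k\in\ZZ^j}e^{-\tau\|k-\zeta\|^2}\le e^{\tau\rho}\big(1+\sqrt{\pi/\tau}\big)^j .
\end{equation}

The next lemma reduces the deficit to a function of the degrees. Its proof uses a net of vectors, in the manner of Kahn and Szemer\'edi \cite{FKS}.

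\begin{lemma}\label{l:red}
Let $\delta=(\log\lambda)^{-1/4}$ and $W=\{v:0<d_v<\delta^2\bar d\}$. There are sets of graphs $\mathcal G_n$, with $\frac1n\log\PP(G\notin\mathcal G_n)\to-\infty$, such that for each $K$ the $K$-admissible graphs in $\mathcal G_n$ satisfy
\[
\frac1n\sum_{v\notin W}x_v^2-o(1)\le pD\le\frac Qn+o(1).
\]
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the set of vectors $z\in(\delta\lambda^{-1/2}\ZZ)^n$ with $\|z\|_\infty\le1/\delta$ and $\|z\|^2\le n/(\delta^3\lambda)$. By \eqref{eq:lat} with $\tau=\delta^5$, we have $\log|\mathcal Z|=O(n\log(1/\delta))$. Put $\Sigma_z=\sum_{u<v}z_uz_v(A_{uv}-p)$, and let $\mathcal G_n$ consist of the graphs with $|\Sigma_z|\le\delta n$ for all $z\in\mathcal Z$.

Take $\theta=1/(2\delta^2)$, so that $|\theta z_uz_v|\le\frac12\log\lambda$. Since $\log\EE e^{\xi(A_{uv}-p)}\le p\xi^2e^{|\xi|}$ for real $\xi$,
\[
\log\EE e^{\pm\theta\Sigma_z}\le p\,\theta^2\sqrt\lambda\,\|z\|^4\le n\delta^{-10}\lambda^{-1/2}=o(n).
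\]
Thus $\PP(|\Sigma_z|>\delta n)\le2\exp(-n/(2\delta)+o(n))$. A union bound gives the claim about $\mathcal G_n$.

Now let $G\in\mathcal G_n$ be $K$-admissible, with $n$ so large that $\delta\le1/2$. Define
\[
y_v=1-\sqrt{\frac{\bar d}{\max\{d_v,\delta^2\bar d\}}}\in[1-1/\delta,\,1).
\]
Considering separately $d_v\ge\delta^2\bar d$ and $d_v<\delta^2\bar d$, we find
\begin{equation}\label{eq:y}
d_vy_v^2\le x_v^2,\qquad y_v^2\le\frac{x_v^2}{\delta^2\bar d},\qquad\Big|y_v-\frac{d_v-\bar d}{2\bar d}\Big|\le\frac{4x_v^2}{\delta\bar d}.
\end{equation}
The first of these is an equality when $d_v\ge\delta^2\bar d$.

We claim that $y^TAy=o(n)$. Round each $y_v$ towards zero to a multiple $z_v$ of $\delta\lambda^{-1/2}$. By \eqref{eq:y}, $z\in\mathcal Z$ for large $n$. Write $\|f\|_d^2=\sum_vd_vf_v^2$. The Cauchy--Schwarz inequality gives $|f^TAg|\le\|f\|_d\|g\|_d$, so
\[
|y^TAy-z^TAz|\le\|y-z\|_d\,\|y+z\|_d\le\delta\sqrt{n\bar d/\lambda}\cdot2\sqrt Q=o(n).
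\]
Next,
\[
z^TAz=2\Sigma_z+p\Big(\sum_vz_v\Big)^2-p\|z\|^2 .
\]
Here $|\Sigma_z|\le\delta n$ and $p\|z\|^2\le\delta^{-3}=o(n)$. By \eqref{eq:y}, we also have $|\sum_vz_v|\le4Q/(\delta\bar d)+\delta n/\sqrt\lambda=o(n/\sqrt\lambda)$. The claim follows.

Let $\tilde y_v=1-\sqrt{\bar d/d_v}$ if $d_v>0$, and $\tilde y_v=y_v$ otherwise. By \eqref{eq:D},
\begin{equation}\label{eq:DQ}
\bar dD=\bar dn_0+\sum_{uv\in E(G)}(\tilde y_u-\tilde y_v)^2=Q-\tilde y^TA\tilde y .
\end{equation}
Since $y_v=\max\{\tilde y_v,1-1/\delta\}$, replacing $\tilde y$ by $y$ does not increase the sum over the edges. Therefore
\[
\bar dD\ge\bar dn_0+\sum_vd_vy_v^2-y^TAy\ge\sum_{v\notin W}x_v^2-o(n).
\]

For the other bound, the vector $f=y-\tilde y$ is nonnegative and supported on $W$. For $v\in W$ we have $d_vf_v\le\delta\bar d\le4\delta x_v^2$. Using $y_v\le1$ and $f^TAf\ge0$, we obtain
\[
\tilde y^TA\tilde y\ge y^TAy-2f^TAy\ge y^TAy-8\delta Q=o(n).
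\]
So \eqref{eq:DQ} gives $\bar dD\le Q+o(n)$. Dividing by $n$ and using $\bar d\sim np$ finishes the proof.
\end{proof}

We now estimate the probability of a degree sequence. Put $N=n-1$, $r_v=d_v/N$, $\bar p=\bar d/N$, $\bar q=1-\bar p$ and $\varepsilon=\lambda^{-1/4}$. Split the vertices into
\[
B=\{v:|d_v-\bar d|\le\varepsilon\bar d\},\qquad S=V(G)\setminus B.
\]
Each $v\in S$ has $x_v^2\ge\varepsilon^2\bar d/9$, so admissible graphs satisfy
\begin{equation}\label{eq:S}
|S|=O(n/\sqrt\lambda).
\end{equation}

The proof of the next lemma combines a change of measure to independent edges, as in \cite{BH,CDS}, with Fourier inversion, as in \cite{MW1}. No degree is required to be close to the mean.

\begin{lemma}\label{l:point}
If $d$ is the degree sequence of a $K$-admissible graph, then the probability that $G(n,p)$ has degree sequence $d$ is at most
\[
(2\pi\lambda q)^{-n/2}\exp\Big(-N\sum_v\kl(r_v\|\bar p)+o(n)\Big).
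\]
\end{lemma}

\begin{proof}
For $u\ne v$ let
\[
Z_{uv}=\frac{r_ur_v}{\bar p}+\frac{(1-r_u)(1-r_v)}{\bar q}=1+\frac{(r_u-\bar p)(r_v-\bar p)}{\bar p\bar q}.
\]
This number is positive, because no graph has both a vertex of degree $0$ and a vertex of degree $N$. Since $\sum_v(r_v-\bar p)=0$,
\[
\sum_{u<v}\log Z_{uv}\le\sum_{u<v}(Z_{uv}-1)=-\frac1{2\bar p\bar q}\sum_v(r_v-\bar p)^2\le0 .
\]

Let $\PP^*$ be the law of the graph with independent edges of probabilities $p_{uv}=r_ur_v/(\bar pZ_{uv})$. For each graph $G$ with degree sequence $d$,
\[
\PP^*(G)=\bar p^{\,m}\bar q^{\binom n2-m}\exp\Big(N\sum_v\kl(r_v\|\bar p)\Big)\prod_{u<v}Z_{uv}^{-1}.
\]
As $\bar p=m/\binom n2$, we have
\begin{equation}\label{eq:mle}
\bar p^{\,m}\bar q^{\binom n2-m}\ge p^mq^{\binom n2-m}.
\end{equation}
It therefore suffices to show that the $\PP^*$-probability of the degree sequence $d$ is at most $(2\pi\lambda q)^{-n/2}e^{o(n)}$.

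Condition on all pairs that are not contained in $B$, and let $k=|B|\sim n$. For $u,v\in B$ we have $p_{uv}(1-p_{uv})\ge\sigma$, for some $\sigma\sim pq$. We use Fourier inversion and the inequality $|1-r+re^{i\theta}|\le\exp(-r(1-r)(1-\cos\theta))$. They show that any prescribed degrees inside $B$ have probability at most
\[
(2\pi)^{-k}\int_{[-\pi,\pi]^k}e^{-\sigma U(\theta)}\,d\theta,\qquad U(\theta)=\sum_{\substack{u<v\\u,v\in B}}\big(1-\cos(\theta_u+\theta_v)\big).
\]
Let $C=\sum_v\cos\theta_v$. Since $1-\cos2\theta_v\le4(1\pm\cos\theta_v)$ for both signs,
\begin{align*}
2U&=k^2-C^2+\Big(\sum_v\sin\theta_v\Big)^2-\sum_v(1-\cos2\theta_v)\\
&\ge(k-|C|)(k+|C|-4).
\end{align*}
Where $|C|\le(1-\varepsilon)k$, the integrand is at most $\exp(-\sigma\varepsilon k(k-4)/2)$. This is negligible, because $\sigma\varepsilon k^2$ has order $n\lambda^{3/4}$. Elsewhere the integrand is at most $e^{-\kappa(k-C)}+e^{-\kappa(k+C)}$, with $\kappa=\sigma((1-\varepsilon/2)k-2)\sim\lambda q$. The contribution of that region is at most
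\[
2\Big(\frac1{2\pi}\int_{-\pi}^\pi e^{-\kappa(1-\cos\theta)}d\theta\Big)^k=(2\pi\lambda q)^{-k/2}e^{o(n)}.
\]
Finally, $(n-k)\log\lambda=o(n)$ by \eqref{eq:S}.
\end{proof}

To sum this bound, we introduce three functions of the degree sequence:
\[
b=\frac1n\sum_{v\in B}x_v^2,\qquad c=\frac1n\sum_{v\in S}x_v^2,\qquad\omega=\frac Nn\sum_{v\in S}\kl(r_v\|\bar p).
\]
Note that $b+c=Q/n$. For admissible graphs, Lemma~\ref{l:H} gives
\begin{equation}\label{eq:omega}
\omega\ge\frac NnH_{\bar p}\Big(\frac{nc}N\Big)=H_{p_0}(c)+o(1).
\end{equation}

\begin{lemma}\label{l:up}
Fix $K,\beta,\eta>0$ and $\gamma\in\mathbb R$. The probability that $G(n,p)$ is $K$-admissible, with $\beta-\eta\le b\le\beta$ and $\omega\ge\gamma$, is at most
\[
\exp\Big(-n\Big[I(4\beta/q_0)+\gamma-\frac{2\eta}{q_0}\Big]+o(n)\Big).
\]
\end{lemma}

\begin{proof}
Uniformly for $v\in B$, Taylor's formula gives
\[
(d_v-\bar d)^2=(4+o(1))\lambda x_v^2,\qquad N\kl(r_v\|\bar p)=(2/q_0+o(1))\,x_v^2 .
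\]
By Lemma~\ref{l:point}, each degree sequence in question has probability at most
\begin{equation}\label{eq:each}
(2\pi\lambda q_0)^{-n/2}\exp\big(-2n(\beta-\eta)/q_0-n\gamma+o(n)\big).
\end{equation}

We count these sequences. By \eqref{eq:S}, $|S|\le j$ for an integer $j$ of order $n/\sqrt\lambda$, and the sum of all degrees is at most $2n\lambda$. So the number of choices of $m$, $S$ and $(d_v)_{v\in S}$ is at most
\[
n^2\Big(\frac{en}j\Big)^j\binom{\lfloor2n\lambda\rfloor+j}j=e^{o(n)}.
\]
Once these are fixed, the remaining degrees satisfy $\sum_{v\in B}(d_v-\bar d)^2\le(4+o(1))\lambda\beta n$. By \eqref{eq:lat} with $\tau=1/(8\lambda\beta)$, they can be chosen in at most $(8\pi e\lambda\beta)^{n/2}e^{o(n)}$ ways. Multiplying by \eqref{eq:each} gives the result.
\end{proof}

For the lower bounds we use the enumeration formula of McKay and Wormald \cite{MW1,MW2}, proved at all densities by Liebenau and Wormald \cite[Corollary 1.5]{LW}. It states that there is an absolute constant $\epsilon_0>0$ with the following property. Suppose that $\sum_vd_v$ is even, that $n\min\{\bar d,N-\bar d\}\to\infty$, and that
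\[
\max_v|d_v-\bar d|=o\big(n^{\epsilon_0}\min\{\bar d,N-\bar d\}^{1/2}\big).
\]
Then the number of graphs with degree sequence $d$ is asymptotic to
\begin{equation}\label{eq:LW}
\sqrt2\,\exp\Big(\frac14-\frac{\gamma_2^2}{4\bar p^2\bar q^2}\Big)\,\bar p^{\,m}\bar q^{\binom n2-m}\prod_v\binom N{d_v},
\end{equation}
where $\gamma_2=N^{-2}\sum_v(d_v-\bar d)^2$.

\begin{lemma}\label{l:low}
Fix $x>0$. With probability at least $e^{-nI(x)+o(n)}$, the degrees of $G(n,p)$ satisfy
\begin{equation}\label{eq:bulk}
\begin{gathered}
\max_v|d_v-\lambda|\le\sqrt\lambda\log\lambda,\qquad\bar d=\lambda+o(\sqrt\lambda),\\
\sum_v(d_v-\lambda)^2=(x+o(1))\,n\lambda q,
\end{gathered}
\end{equation}
for suitable deterministic error terms.
\end{lemma}

\begin{proof}
Let $\nu$ be the law on the integers $j$ with $|j-\lambda|\le\sqrt\lambda\log\lambda$ that is proportional to $\exp(-(j-\lambda)^2/(2x\lambda q))$. Its normalizing constant is asymptotic to $\sqrt{2\pi x\lambda q}$. By Chebyshev's inequality, $n$ independent samples from $\nu$ satisfy \eqref{eq:bulk} with probability tending to $1$. Their sum is even with probability tending to $1/2$.

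For a sequence $d$ with both properties, \eqref{eq:LW} applies and $\gamma_2=O(\bar p\bar q)$. By \eqref{eq:mle}, the probability of $d$ in $G(n,p)$ is then at least a positive constant times $\prod_v\PP(\mathrm{Bin}(N,p)=d_v)$. The local de Moivre--Laplace theorem gives
\[
\prod_v\frac{\PP(\mathrm{Bin}(N,p)=d_v)}{\nu(d_v)}=x^{n/2}e^{-nx/2+n/2+o(n)}=e^{-nI(x)+o(n)}.
\]
Summing over $d$ finishes the proof.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{t:main}
Suppose that $np\to\infty$ and $p\to p_0\in[0,1)$. Then the deficit $D=n-2R(G)$ of $G(n,p)$ satisfies
\begin{align*}
\lim_{n\to\infty}\frac1n\log\PP(pD\ge s)&=-J_{p_0}(s),&&\text{if } s>q_0/4,\\
\lim_{n\to\infty}\frac1n\log\PP(pD\le s)&=-I(4s/q_0),&&\text{if } 0<s<q_0/4.
\end{align*}
\end{theorem}

\begin{proof}
Write $J=J_{p_0}$ and $H=H_{p_0}$, and fix a small $\eta>0$. Since $I$ and $J$ are continuous, we may let $\eta\to0$ at the end of each step.

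\emph{Upper bounds.} By \eqref{eq:tight} and Lemma~\ref{l:red}, it suffices to consider $K$-admissible graphs in $\mathcal G_n$, for a large fixed $K$. Let $\beta$ be the least positive multiple of $\eta$ with $\beta\ge b$. As $b\le K$, it takes finitely many values.

Suppose that $s-\eta>q_0/4$ and $pD\ge s$. For large $n$, Lemma~\ref{l:red} gives $b+c\ge s-\eta$. By \eqref{eq:omega}, $\omega\ge H((s-\eta-\beta)_+)-\eta$. For every $\beta>0$ we have
\[
I(4\beta/q_0)+H\big((s-\eta-\beta)_+\big)\ge J(s-\eta).
\]
This follows from \eqref{eq:J} if $\beta\le s-\eta$, and from the monotonicity of $I$ on $[1,\infty)$ otherwise. Lemma~\ref{l:up} then bounds the probability by $\exp(-n[J(s-\eta)-3\eta/q_0]+o(n))$.

Suppose instead that $s+2\eta<q_0/4$ and $pD\le s$. For large $n$ the sets $B$ and $W$ are disjoint, so Lemma~\ref{l:red} gives $b\le s+\eta$. Hence $\beta\le s+2\eta$. Lemma~\ref{l:up} with $\gamma=0$ bounds the probability by $\exp(-n[I(4(s+2\eta)/q_0)-2\eta/q_0]+o(n))$.

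\emph{Lower bound for $s<q_0/4$.} Apply Lemma~\ref{l:low} with $x=4(s-\eta)/q_0$. On the event \eqref{eq:bulk} we have $Q/n=s-\eta+o(1)$, and the graph is $K$-admissible for some fixed $K$. Removing the graphs outside $\mathcal G_n$ does not change the exponential order of its probability. The remaining graphs satisfy $pD\le s$, by Lemma~\ref{l:red}.

\emph{Lower bound for $s>q_0/4$.} Let $\beta$ attain the minimum in the definition of $J(s+\eta)$, and put $s'=s+\eta-\beta$. We set aside some vertices, and call $U$ the set of the others.
\begin{itemize}
\item If $p_0=0$, we set aside $k=\lceil s'/p\rceil$ vertices and require them to be isolated.
\item If $p_0>0$, write $s'/p_0=k+y$ with $k$ an integer and $0\le y<1$. We set aside $k+1$ vertices. We require $k$ of them to be isolated, and the last one to have exactly $\lfloor(1-\sqrt y)^2p|U|\rfloor$ neighbors in $U$.
\end{itemize}
In both cases the requirement has probability $e^{-nH(s')+o(n)}$, where for $p_0>0$ we use Stirling's formula. Also $|U|=n-O(n/\lambda)$, so $|U|p=\lambda+O(1)$.

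We further require the graph induced on $U$ to satisfy the conclusion of Lemma~\ref{l:low}, with $x=4\beta/q_0$. This involves different edges, so the joint probability is at least $e^{-nJ(s+\eta)+o(n)}$.

On this event, each vertex of $U$ has at most one neighbor outside $U$, and $\bar d=\lambda+o(\sqrt\lambda)$. It follows that
\[
\sum_{v\in U}x_v^2=(\beta+o(1))n,\qquad\sum_{v\notin U}x_v^2=(s'+o(1))n .
\]
In particular, the graph is $K$-admissible for some fixed $K$. Moreover, $W$ is empty for large $n$, because $(1-\sqrt y)^2>0$. After removing the graphs outside $\mathcal G_n$, Lemma~\ref{l:red} gives $pD\ge s+\eta-o(1)\ge s$.
\end{proof}

Suppose that $np\to\infty$ and $\limsup p<1$, and fix $\eta>0$. By passing to subsequences, Theorem~\ref{t:main} and Corollary~\ref{c:macro} determine $\log\PP(D\ge t)$ up to a factor $1+o(1)$ throughout the range $(1+\eta)\EE D\le t\le n$.

The proof also explains the two branches of \eqref{eq:J0}.

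\begin{corollary}\label{c:cond}
Suppose that $np\to\infty$ and $p\to0$. Fix $s>1/4$ and $\alpha\in(0,1)$. Conditionally on $pD\ge s$,
\[
p\cdot\#\{v:d_v\le\alpha np\}\to\max\{s-\tfrac12,\,0\}\qquad\text{in probability.}
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}, the conditioning event has probability $e^{-nJ_0(s)+o(n)}$. Fix $\eta>0$ and define $\beta$ as in the proof of the upper bounds. We apply \eqref{eq:tight}, Lemma~\ref{l:red}, and Lemma~\ref{l:up} with $\gamma=J_0(s)+3\eta-I(4\beta)$. With conditional probability tending to $1$, the graph is $K$-admissible and
\[
\beta+c\ge s-\eta,\qquad I(4\beta)+\omega\le J_0(s)+3\eta .
\]
Since $\kl(r\|\bar p)\ge\bar p\,\ell(r/\bar p)$, we also have
\begin{equation}\label{eq:chain}
\omega\ge\frac1n\sum_{v\in S}\bar d\,\ell(d_v/\bar d)\ge c .
\end{equation}
Hence $I(4\beta)+(s-\beta)_+\le J_0(s)+4\eta$. The left side, as a function of $\beta>0$, has the unique minimizer $\beta_*=\min\{s,1/2\}$. As $\eta$ is arbitrary, both $c$ and $\omega$ tend to $s-\beta_*$ in conditional probability.

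Fix $\alpha'\in(0,\alpha)$. The ratio $\ell(x)/(\sqrt x-1)^2$ is bounded below by a constant larger than $1$ for $x\ge\alpha'$. So, by \eqref{eq:chain}, the vertices of $S$ with $d_v\ge\alpha'\bar d$ contribute $o(1)$ to $c$. In particular, only $o(1/p)$ vertices have $\alpha'\bar d\le d_v\le\alpha np$. Each vertex with $d_v<\alpha'\bar d$ contributes to $c$ an amount between $(1-\sqrt{\alpha'})^2\bar d/n$ and $\bar d/n$, and $\bar d/n\sim p$. Letting $\alpha'\to0$ gives the result.
\end{proof}

\section{Summary}

We have shown that the scaling of the normalized Randi\'c index with the mean degree, observed in \cite{MMRS} and identified for fixed $np$ in \cite{ESS}, holds uniformly in $p$ with explicit error bounds.

We then determined the tails of the deficit $D=n-2R(G)$. Far above its mean, the logarithm of the tail probability agrees asymptotically with that obtained by isolating the required number of vertices. On the scale of the mean, the rate is given by \eqref{eq:J}. When $p\to0$, a deficit up to twice its mean is produced by a larger variance of the degrees. Any further deficit is produced by vertices of degree $o(np)$.

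Theorems~\ref{t:scal} and~\ref{t:tail} give bounds for every $n$ and $p$. We have not determined the exact rates for bounded $np$, for deviations of the order of the mean when $p\to1$, or for deviations of relative size $o(1)$.

\begin{thebibliography}{99}

\bibitem{A} R. Agrawal, Finite-sample concentration of the multinomial in relative entropy, IEEE Trans. Inform. Theory 66 (2020); arXiv:1904.02291.

\bibitem{AC} A. Annibale, O. T. Courtney, The two-star model: exact solution in the sparse regime and condensation transition, J. Phys. A 48 (2015); arXiv:1504.06458.

\bibitem{BH} A. Barvinok, J. A. Hartigan, The number of graphs and a random graph with a given degree sequence, Random Structures Algorithms 42 (2013) 301--348.

\bibitem{BC} C. Bordenave, P. Caputo, Large deviations of empirical neighborhood distribution in sparse random graphs, Probab. Theory Related Fields 163 (2015) 149--222.

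\bibitem{CGHP} G. Caporossi, I. Gutman, P. Hansen, L. Pavlovi\'c, Graphs with maximum connectivity index, Comput. Biol. Chem. 27 (2003) 85--90.

\bibitem{CDS} S. Chatterjee, P. Diaconis, A. Sly, Random graphs with a given degree sequence, Ann. Appl. Probab. 21 (2011) 1400--1435.

\bibitem{CV} S. Chatterjee, S. R. S. Varadhan, The large deviation principle for the Erd\H{o}s--R\'enyi random graph, European J. Combin. 32 (2011) 1000--1017.

\bibitem{ESS} L. Eslava, S. Sigarreta, A. Siri-J\'egousse, Limit theorems for Randi\'c index for Erd\H{o}s--R\'enyi graphs, arXiv:2405.11097.

\bibitem{E} E. Estrada, Quantifying network heterogeneity, Phys. Rev. E 82 (2010) 066102.

\bibitem{FKS} J. Friedman, J. Kahn, E. Szemer\'edi, On the second eigenvalue in random regular graphs, Proc. 21st ACM Symposium on Theory of Computing (1989) 587--598.

\bibitem{LW} A. Liebenau, N. Wormald, Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph, J. Eur. Math. Soc. 26 (2024); arXiv:1702.08373.

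\bibitem{MAM} C. T. Mart\'inez-Mart\'inez, R. Aguilar-S\'anchez, J. A. M\'endez-Berm\'udez, On the distribution of topological and spectral indices on random graphs, arXiv:2505.04008.

\bibitem{MMRS} C. T. Mart\'inez-Mart\'inez, J. A. M\'endez-Berm\'udez, J. M. Rodr\'iguez, J. M. Sigarreta, Computational and analytical studies of the Randi\'c index in Erd\"os--R\'enyi models, Appl. Math. Comput. 377 (2020) 125137.

\bibitem{MW1} B. D. McKay, N. C. Wormald, Asymptotic enumeration by degree sequence of graphs of high degree, European J. Combin. 11 (1990) 565--580.

\bibitem{MW2} B. D. McKay, N. C. Wormald, Asymptotic enumeration by degree sequence of graphs with degrees $o(n^{1/2})$, Combinatorica 11 (1991) 369--382.

\bibitem{MP} F. L. Metz, I. P\'erez Castillo, Condensation of degrees emerging through a first-order phase transition in classical random graphs, Phys. Rev. E 100 (2019); arXiv:1904.09457.

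\bibitem{R} M. Randi\'c, On characterization of molecular branching, J. Am. Chem. Soc. 97 (1975) 6609--6615.

\bibitem{Y1} M. Yuan, On the Randi\'c index and its variants of network data, arXiv:2308.16830.

\bibitem{Y2} M. Yuan, Asymptotic distribution of degree-based topological indices, MATCH Commun. Math. Comput. Chem. 91 (2024).

\end{thebibliography}
\end{document}
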